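\documentclass[12pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\O{{\mathcal O}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}
\def\rk{{\rm rk}\,}

\begin{document}

\title[Toric Residues and the Torelli Problem]{Toric Residues and the Torelli Problem for Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational Torelli theorem for Calabi-Yau hypersurfaces in
simplicial Gorenstein toric Fano varieties of large dimension $d$. We assume
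that the anticanonical model of the toric variety is an intersection of
quadrics and that its primitive relations between invariant divisors have
length at most $d^{1/100}$. Then the infinitesimal variation of Hodge structure
of every quasi-smooth anticanonical hypersurface determines both the
hypersurface and the ambient variety. In the projectively normal case they are
already determined by one toric residue, the Yukawa coupling at the given point
of the moduli space. The generic Torelli theorem follows. The proof rests on an
inequality for sums of sets of lattice points. The result applies to projective
spaces, to some weighted projective spaces, to towers of projective bundles
with bounded weights, and to products of these varieties and toric del Pezzo
surfaces.
\end{abstract}

\maketitle

\tableofcontents

\newpage

\section{Introduction}

Mirror symmetry studies a family of Calabi-Yau varieties through its periods
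and Yukawa couplings. For the hypersurfaces associated with reflexive polytopes
\cite{Ba2} these couplings are elementary objects: Batyrev and Materov
\cite{BM}, using a formula of Mavlyutov \cite{Ma}, expressed them as toric
residues, and computed them in this way for weighted projective spaces and
products of projective spaces. It is natural to ask how much is lost in the
passage from a hypersurface to its Yukawa coupling. This is the variational
form of the Torelli problem for Calabi-Yau hypersurfaces.
\smallskip

We show that for a large class of reflexive polytopes nothing is lost. To a
$d$-dimensional reflexive polytope $\Delta$ we attach an integer $k(\Delta)$,
its {\it complexity}. It is the largest length of a primitive linear
equivalence between torus-invariant divisors on $\P_\Delta$. Projective spaces
have complexity $2$, and the complexity of a product is the largest complexity
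of a factor. Suppose that $d$ is large, $k(\Delta)\le d^{1/100}$, and
$\P_\Delta$ is simplicial and cut out by quadrics in its anticanonical
embedding. Our main result (Theorem~\ref{Torelli}) says that, within this
class, {\it every} quasi-smooth Calabi-Yau hypersurface $X\subset\P_\Delta$ is
determined, together with $\P_\Delta$, by its infinitesimal variation of Hodge
structure. As a consequence, a very general $X$ is determined by its polarized
rational Hodge structure.
\smallskip

Let us compare this with earlier Torelli theorems. Donagi \cite{Do} proved the
generic Torelli theorem for most hypersurfaces in projective space (see also
\cite{CG}), and Green \cite{Gr} treated sufficiently ample hypersurfaces in
more general varieties. Donagi recovers the lower graded pieces of the Jacobian
ring by his symmetrizer lemma. In the Calabi-Yau case this lemma gives nothing
new, because the pieces seen by Hodge theory already form a ring. Voisin proved
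the generic Torelli theorem for quintic $3$-folds \cite{Vo1}, and later for
Calabi-Yau hypersurfaces in $\P^d$ with $d$ large \cite{Vo2}. The second paper
is the closest to ours. It uses the higher order variation of Hodge structure
along special pencils, and leaves open whether the first order variation
suffices, even for a generic hypersurface \cite[Section 1.2]{Vo2}. Our theorem
answers this question and, more importantly, allows ambient varieties which are
not homogeneous, which may be singular, and whose Picard number is unbounded.
The Jacobian rings of toric hypersurfaces were described in \cite{Ba1,BC}, and
their infinitesimal Torelli problem is studied in \cite{Gi}.
\smallskip

Our method uses no symmetry of the ambient variety other than the torus
action. The space $V$ of anticanonical sections has almost exponentially large
dimension. The quadratic part of the Jacobian ideal is only slightly larger
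than $V$, whereas the product of a subspace of $V$ with any sufficiently large
space of rational functions is much larger than that subspace. Therefore a
large system of quadratic equations which holds modulo the Jacobian ideal must
hold exactly, up to an error of small rank. Using this principle three times,
we lift an isomorphism of Jacobian rings to an isomorphism of the ambient toric
varieties. The tools are borrowed from additive combinatorics. We use
compressions together with the Brunn-Minkowski inequality as in \cite{BL,GT},
and we pass from products of subspaces to sums of sets by a valuation as in
\cite{KK,BCZ}.
\smallskip

We do not solve the Torelli problem for all reflexive polytopes. The dimension
required by the proof is effective but very large, so we obtain nothing for
Calabi-Yau $3$-folds. For the variational statement some restriction on
$\Delta$ is necessary (Remark~\ref{necessary}).
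\medskip

Section 2 recalls the Jacobian ring and its relation to toric residues.
Section 3 introduces the complexity of a polytope and collects estimates for
numbers of lattice points. In Section 4, we state the lifting theorem and
deduce the Torelli theorems from it. Sections 5 and 6 contain the inequality
for sums of sets and its algebraic consequences. The lifting theorem is proved
in Section 7, and examples are given in Section 8.

\bigskip

\section{Jacobian rings and Yukawa couplings}

Let $M\cong\Z^d$ be the character lattice of the torus $\T$, and let $K$ be the
field of rational functions on $\T$. Let $\Delta\subset M_\R$ be a simple
reflexive polytope, defined by the facet inequalities $\<m,e_i\>\ge -1$
$(1\le i\le n)$. Then $\P=\P_\Delta$ is a simplicial Gorenstein toric Fano
variety. We denote by $D_1,\ldots,D_n$ its invariant divisors, by
$L=D_1+\cdots+D_n$ the anticanonical divisor, and by $\C[z_1,\ldots,z_n]$ the
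homogeneous coordinate ring \cite{Cox}. For a class $D\in{\rm Cl}(\P)$, let
$h(D)$ be the number of monomials of degree $D$. We set
\[
  S_j:=H^0(\P,\O(jL)),\qquad V:=S_1,\qquad N:=\dim V .
\]
We consider $M$ as a sublattice of $\Z^n$ via
$m\mapsto(\<m,e_1\>,\ldots,\<m,e_n\>)$ and write $\one=(1,\ldots,1)$. The space
$S_j$ is identified with the subspace of $K$ spanned by the $t^m$ with
$m\in j\Delta\cap M$, where $t^m$ corresponds to the monomial $z^{m+j\one}$.
Thus lattice points of $\Delta$ correspond to the {\it exponents of degree $L$},
i.e., to the nonnegative vectors $x\in\one+M$.

\begin{dfn}
A polynomial $f\in V$, and the hypersurface $X_f\subset\P$ defined by it, are
called {\it quasi-smooth} if the derivatives $\partial f/\partial z_i$ have no
common zeros on $\P$. We denote by $J_j=J_j(f)\subset S_j$ the component of
degree $jL$ of the ideal generated by these derivatives, and put
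$R_j:=S_j/J_j$.
\end{dfn}

\begin{theo}[\cite{BC}, Theorem 10.13]
\label{BatCox}
If $f$ is quasi-smooth and $j\ne d/2$, then the residues of forms with poles of
order $j+1$ along $X_f$ define an isomorphism of $R_j$ with the primitive
cohomology group $PH^{d-1-j,j}(X_f)$.
\end{theo}

Differentiating these forms with respect to $f$, one sees that the differential
of the period map is given, up to nonzero constants, by the multiplications
$R_1\times R_j\to R_{j+1}$. The resulting injective map
\[
  R_1\longrightarrow\bigoplus_j
  {\rm Hom}\,(PH^{d-1-j,j}(X_f),PH^{d-2-j,j+1}(X_f))
\]
is the {\it infinitesimal variation of Hodge structure} of $X_f$. Since
$R_0=\C$, for $d\ge5$ it determines the space of quadrics
\[
  Q_f:={\rm Ker}\,({\rm Sym}^2R_1\longrightarrow R_2).
\]
This space is the only piece of Hodge theory which we will use.

If $f$ is a $\Delta$-regular Laurent polynomial in the sense of
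\cite[Section 2]{BM}, then it is quasi-smooth, and the toric residue defines
the {\it Yukawa coupling}
\[
  Y_f(g):={\rm Res}_f(t_0^d\,g^{d-1}),\qquad g\in V .
\]
Up to a nonzero constant, $Y_f(g)$ is the pairing of the holomorphic volume
form with its $(d-1)$-st derivative in the direction $g$ (see \cite{Ma} and
\cite[Theorem 9.7]{BM}).
\medskip

We also need the relations between the derivatives of $f$. We regard $\P$ as a
smooth orbifold, so that the cohomology of $\Omega^p(jL)$ is that of the
Zariski differential forms. Let $\A$ be the bundle of differential operators of
order at most one on $\O(L)$. It is an extension of the tangent bundle by $\O$,
and a quotient of $\bigoplus_i\O(D_i)$ by a trivial bundle. Since
$H^1(\O(jL))=0$ for $j\ge0$, the image of
\[
  H^0(\A(jL))\longrightarrow S_{j+1},\qquad \xi\mapsto\xi(f),
\]
is $J_{j+1}$. We denote the kernel of this map for $j=2$ by ${\rm Syz}_f$.

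\begin{prop}
\label{syz}
If $d\ge7$ and $f$ is quasi-smooth, then
\[
  \dim{\rm Syz}_f\le d^2\sum_{i<j}h(L+D_i+D_j).
\]
\end{prop}

\begin{proof}
The map $\A\to\O(L)$, $\xi\mapsto\xi(f)$, is surjective. So the Koszul complex
with the terms $\Lambda^p\A((3-p)L)$, $0\le p\le d+1$, is exact. Its $p$-th
term is an extension of $\Omega^{d-p}((4-p)L)$ by $\Omega^{d-p+1}((4-p)L)$. For
$p\ge3$ the group $H^{p-2}$ of both sheaves vanishes. For $p=3$ this is the
Bott vanishing theorem \cite[Theorem 7.1]{BC}, and for $p\ge5$ it is its Serre
dual. For $p=4$ it holds because $H^a(\Omega^b)=0$ for $a\neq b$. Hence
${\rm Syz}_f$ is the image of $H^0(\Lambda^2\A(L))$, and
\[
  \dim{\rm Syz}_f\le h^0(\Omega^{d-2}(2L))+h^0(\Omega^{d-1}(2L)).
\]
One has $H^0(\Omega^q(2L))=\bigoplus_{m\in2\Delta\cap M}\Lambda^qT_m$, where
$T_m$ is the tangent space of the smallest face of $2\Delta$ containing $m$
\cite{Da}. Therefore only the points lying on at most two facets contribute,
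each of them at most $d^2$. The corresponding monomials are divisible by all
variables with at most two exceptions, which gives the bound.
\end{proof}

\bigskip

\section{Complexity of reflexive polytopes}

For $a,b\in\Z^n$ we write $a\sqsubseteq b$ if $a_ib_i\ge0$ and $|a_i|\le|b_i|$
for all $i$. We put $\|a\|:=\sum|a_i|$ and write $a=a^+-a^-$, where $a^+$ and
$a^-$ are nonnegative and have disjoint supports.

\begin{dfn}
A {\it move} is a $\sqsubseteq$-minimal element of $M\setminus\{0\}$. The
finite set $\G$ of all moves is known as the Graver basis of $M$ \cite{St}. The
{\bf complexity} of $\Delta$ is the number
\[
  k=k(\Delta):=\max_{g\in\G}\|g\|.
\]
We call a simple reflexive polytope {\bf admissible} if
$k(\Delta)\le d^{1/100}$.
\end{dfn}

By induction on $\|m\|$, every $m\in M$ is a sum of moves $g\sqsubseteq m$. We
call such a sum {\it conformal}. We will often use the following remark. If $x$
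and $y$ are exponents of the same degree, and $g'$ is a subsum of a conformal
sum for $y-x$, then $x+g'$ lies coordinatewise between $x$ and $y$. In
particular, it is nonnegative.
\medskip

{\it From now on all polytopes are admissible, and $d$ exceeds a sufficiently
large absolute constant.} We use the notation
\[
  E(\alpha):=\exp(d^\alpha).
\]
If $0<\alpha<\beta$ are fixed, then $E(\beta)$ exceeds any fixed power of
$E(\alpha)^{\log d}$. Only finitely many such inequalities will be needed.

\begin{prop}
\label{count}
An admissible polytope has the following properties.

$(i)$ $n\le kd$ and $|\G|+1\le d^{2k}$.

$(ii)$ Every exponent $x$ of degree $L$ satisfies $\|x\|\le2d^{1.02}$.

$(iii)$ There are $q\ge d/k$ linearly independent moves $g_1,\ldots,g_q$ such
that $\one+\sum_{i\in I}g_i\ge0$ for all $I\subset\{1,\ldots,q\}$. Every facet
of $\Delta$ contains more than $E(0.98)$ lattice points.

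$(iv)$ If $h(D)\ne0$, then $h(D+D_i)\le d^{2k}h(D)$ for all $i$.
\end{prop}

\begin{proof}
$(i)$ Choose $d$ linearly independent moves. Each of the $n$ coordinates is
nonzero on one of them, so $n\le kd$. The number of vectors of norm at most $k$
does not exceed $(2n+1)^k\le d^{2k}$.

$(ii)$ Write $x-\one$ as a conformal sum. Each summand has a negative
coordinate, because the fan is complete. The coordinates of $x-\one$ are at
least $-1$, so the negative parts of the summands have disjoint supports. Hence
there are at most $n$ summands, and $\|x\|\le(k+1)n$.

$(iii)$ Apply the same argument to a vertex $x$ of the $j$-th facet. Now
$x-\one$ has $d$ negative coordinates, so the number $q$ of summands is at least
$d/k$. They are linearly independent, since at a negative coordinate of one
summand all the others vanish. The subsums containing the summand with negative
$j$-th coordinate give $2^{q-1}>E(0.98)$ lattice points of the facet.

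$(iv)$ Fix an exponent $x$ of degree $D+D_i$ with $x_i>0$. Let $y$ be an
exponent of the same degree with $y_i=0$. A conformal sum for $x-y$ contains a
move $g$ with $g_i>0$. Then $z^{y+g}$ is one of the $h(D)$ monomials of degree
$D+D_i$ divisible by $z_i$. Therefore $h(D+D_i)\le(1+|\G|)h(D)$.
\end{proof}

\begin{coro}
\label{sizes}
For every quasi-smooth $f$ one has
\[
  \dim J_1\le E(0.03),\qquad \dim J_2\le E(0.03)N,\qquad
  \dim{\rm Syz}_f\le E(0.03)N .
\]
If $D$ is the degree of a monomial $z^\mu$ with $\|\mu\|\le2k$, and
$h(L-D)\ne0$, then $h(L-D)\ge N/E(0.03)$.
\end{coro}

\begin{proof}
We have $\dim J_{j+1}\le\sum_ih(jL+D_i)$ and $h(0)=1$. It remains to apply
Propositions~\ref{syz} and \ref{count}$(iv)$, noting that
$n^2d^{4k^2+2}\le E(0.03)$.
\end{proof}

Fix a total order on $M$ compatible with addition. It orders the monomials of
each degree. The smallest exponent of a Laurent polynomial extends to a
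valuation $\nu:K^*\to M$ with residue field $\C$. For a finite-dimensional
subspace $W\subset K$, the set $\nu(W)$ of values of its nonzero elements has
exactly $\dim W$ elements. We write $UW$ for the span of all products $uw$, so
that $\nu(UW)\supset\nu(U)+\nu(W)$.

\begin{prop}
\label{smallcodim}
Let $U\subset V$ be a subspace of codimension $c$.

$(i)$ If $c\le E(0.98)$, then the sections in $U$ have no common divisor.

$(ii)$ If $c\le E(0.82)$, then for every $v\in V$ the subspace
\[
  U_v:=\{u\in U\;:\;vu\in UU\}
\]
has codimension at most $E(0.85)$ in $V$.
\end{prop}

\begin{proof}
$(i)$ If all elements of $U$ are divisible by a nonconstant homogeneous
polynomial, then their smallest monomials are all divisible by one variable
$z_i$. So $\nu(U)$ misses the $i$-th facet, and $c>E(0.98)$.

$(ii)$ It suffices to show that $UU$ has codimension at most $E(0.84)$ in $VV$.
Call {\it missing} the $c$ exponents of degree $L$ which correspond to points
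outside $\nu(U)$. We have to count the sums $x+y$ of two exponents of degree
$L$ such that every decomposition of $x+y$ into two such exponents involves a
missing one. Such a sum has at most $2c$ ordered decompositions, and we may
assume that $x$ is missing.

Let $s$ be the number of nonzero coordinates of $y-x$. In a conformal sum for
$y-x$ we can successively choose at least $s/k$ summands, each involving a new
coordinate. Their subsums $g'$ are distinct and give decompositions
$(x+g')+(y-g')$. So $2^{s/k}\le2c$, and $s\le2d^{0.83}$. By
Proposition~\ref{count}$(i)$,$(ii)$, there are at most $d^{3s}$ exponents $y$
differing from $x$ in at most $s$ coordinates. The number of our sums is
therefore at most $c\exp(6d^{0.83}\log d)\le E(0.84)$.
\end{proof}

\bigskip

\section{Torelli theorems}

Let $\Delta'$ be a second admissible polytope of dimension $d$. All objects
associated with $\Delta'$ and with a polynomial $f'\in V'$ are marked by a
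prime. We denote by $I_2$ the kernel of ${\rm Sym}^2V\to S_2$, i.e., the space
of quadrics containing the anticanonical image of $\P$. The following theorem
will be proved in Section~\ref{Sect_lift}.

\begin{theo}
\label{lift}
There is an absolute constant $d_0$ with the following property. Let $\Delta$
and $\Delta'$ be admissible polytopes of dimension $d\ge d_0$, let $f\in V$ and
$f'\in V'$ be quasi-smooth, and let
\[
  \varphi:V'/J_1'\longrightarrow V/J_1
\]
be a linear isomorphism which identifies $Q_{f'}$ with $Q_f$. Then $\varphi$ is
induced by a linear isomorphism $\iota:V'\to V$ which identifies $J_1'$ with
$J_1$ and $I_2'$ with $I_2$.
\end{theo}

\begin{dfn}
We call $\Delta$ {\it quadratic} if $L$ is very ample and the image of $\P$ in
the anticanonical embedding is, as a set, an intersection of quadrics.
\end{dfn}

A well-known conjecture of B{\o}gvad predicts that this condition holds
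whenever $\P$ is smooth.

\begin{theo}
\label{Torelli}
Let $\Delta$ and $\Delta'$ be quadratic admissible polytopes of dimension
$d\ge d_0$, and let $X\subset\P_\Delta$ and $X'\subset\P_{\Delta'}$ be arbitrary
quasi-smooth Calabi-Yau hypersurfaces. If their infinitesimal variations of
Hodge structure are isomorphic, then there is an isomorphism
$\P_\Delta\cong\P_{\Delta'}$ which maps $X$ onto $X'$. It is enough to assume
the existence of an isomorphism $\varphi$ as in Theorem~\ref{lift}.
\end{theo}

\begin{proof}
The map $\iota$ of Theorem~\ref{lift} identifies the two anticanonically
embedded toric varieties. So we may assume that $\P=\P'$ and
$J_1(f)=J_1(f')$. We finish by the argument of Mather and Yau (cf. \cite{Do}).
The space $J_1(g)$ is the tangent space to the orbit of $g\in V$ under the
group of graded automorphisms of $\C[z_1,\ldots,z_n]$ \cite{Cox}. It contains
$g$. For $f_s=(1-s)f+sf'$ we have $J_1(f_s)\subset J_1(f)$, with equality on a
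connected open subset of $\C$ containing $0$ and $1$. Over this subset the
orbits have constant dimension, and the line $\{f_s\}$ is tangent to them,
since $f'-f\in J_1(f)$. Hence $f$ and $f'$ lie in one orbit.
\end{proof}

\begin{coro}
\label{Yukawa}
Let $\Delta$ and $\Delta'$ be as in Theorem~\ref{Torelli}, and suppose that the
rings $\bigoplus S_j$ and $\bigoplus S_j'$ are generated in degree one. Let $f$
be $\Delta$-regular and $f'$ be $\Delta'$-regular. If the forms
\[
  {\rm Res}_f(t_0^d\,g^{d-1})\quad(g\in V)\qquad\mbox{and}\qquad
  {\rm Res}_{f'}(t_0^d\,g^{d-1})\quad(g\in V')
\]
differ by a linear change of variables, then
$(\P_\Delta,X_f)\cong(\P_{\Delta'},X_{f'})$.
\end{coro}

\begin{proof}
For $j=1,2$, Theorem~\ref{BatCox} and Poincar\'e duality give a perfect pairing
between $R_j$ and $R_{d-1-j}$. The latter space is spanned by products of
elements of $V$. Hence the kernel of ${\rm Sym}^jV\to R_j$ consists of the
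elements whose contraction with $Y_f$ is zero. So $Y_f$ determines $J_1$ and
$Q_f$.
\end{proof}

\begin{coro}
\label{generic}
Let $\Delta$ and $\Delta'$ be as in Theorem~\ref{Torelli}. Let
$X\subset\P_\Delta$ be a very general Calabi-Yau hypersurface and
$X'\subset\P_{\Delta'}$ any quasi-smooth one. If the polarized Hodge structures
$PH^{d-1}(X,\Q)$ and $PH^{d-1}(X',\Q)$ are isomorphic, then
$(\P_\Delta,X)\cong(\P_{\Delta'},X')$.
\end{coro}

\begin{proof}
This deduction is standard \cite[Section 1.1]{Vo2}. By \cite{CDK}, the triples
consisting of $f$, $f'$ and an isomorphism of Hodge structures form a countable
union of algebraic varieties. Stratify them into smooth pieces, each of which is
either smooth over $V$ or does not dominate $V$. If $f$ is very general, our
triple lies on a piece of the first kind. Then the isomorphism maps the image of
the differential of the period map at $f$ into the corresponding image at $f'$.
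Both images have dimension $\dim PH^{d-2,1}$. So they coincide, and
Theorem~\ref{Torelli} applies.
\end{proof}

\begin{rem}
\label{necessary}
Theorem~\ref{Torelli} can not hold for all simple reflexive polytopes. For the
mirrors of Calabi-Yau hypersurfaces in $\P^d$ one has $\dim R_1=1$. The Yukawa
coupling at a point is then a single nonzero number, which has no invariants.
In this example $k(\Delta)\ge2d$.
\end{rem}

\bigskip

\section{Sums of sets of lattice points}

For an integer $r$ with $1\le r\le d$ we put
\[
  \gamma(r):=\exp(r^2/d^{1.03}).
\]

\begin{theo}
\label{sumset}
Let $A\subset\Delta\cap M$, and let $B\subset M$ be any finite set with
$|B|\ge d^{4r}$. Then
\[
  |A+B|\ge\gamma(r)\,|A| .
\]
\end{theo}

\begin{proof}
We regard $A$ as a set of exponents and translate $B$ into $\Z_{\ge0}^n$. The
elements of $A$ have norm at most $\ell:=\lfloor2d^{1.02}\rfloor$.

The $i$-th {\it compression} of a finite subset of $\Z^n_{\ge0}$ replaces its
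intersection with each line parallel to the $i$-th axis by the initial segment
of the same cardinality. Since $|F+F'|\ge|F|+|F'|-1$ for finite nonempty
$F,F'\subset\Z$, the sum of the compressions of $A$ and $B$ is contained in the
compression of $A+B$. Compressions preserve the bound on the norms, and a
nontrivial compression decreases the sum of all coordinates. So we may assume
that $A$ and $B$ contain, together with any element, all coordinatewise smaller
nonnegative vectors.
\medskip

{\sc Case 1.} Some element of $B$ has at least $r$ nonzero coordinates. Then
$B$ contains the cube $\{0,1\}^r$ in some coordinate subspace $\Z^r$. Let $F$ be
a nonempty slice of $A$ parallel to this subspace. We have
\[
  |F|\le\binom{\ell+r}{r}\le\left(\frac{2e\ell}{r}\right)^r .
\]
The Brunn-Minkowski inequality for $F+[0,1]^r$ and $[0,1]^r$ gives
\[
  |F+\{0,1\}^r|={\rm vol}\,(F+[0,2]^r)\ge(|F|^{1/r}+1)^r
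  \ge|F|\left(1+\frac{r}{2e\ell}\right)^r .
\]
The last factor is at least $\exp(r^2/4e\ell)\ge\gamma(r)$. It remains to sum
over all slices.
\medskip

{\sc Case 2.} Otherwise $B$ is covered by at most $n^r$ coordinate subspaces of
dimension $r$. One of them contains a subset $B_0\subset B$ with
$|B_0|\ge|B|/n^r$. Let $A_0$ be the projection of $A$ to the complementary
coordinate subspace. Then $A_0\subset A$ and $|A_0|\ge|A|/(\ell+1)^r$. Since
$n(\ell+1)\le d^3$, we obtain
\[
  |A+B|\ge|A_0|\,|B_0|\ge d^{\,r}|A|\ge\gamma(r)|A| . \qedhere
\]
\end{proof}

Applying the valuation $\nu$, we get:

\begin{coro}
\label{product}
If $U\subset V$ and $W\subset K$ are finite-dimensional subspaces and
$\dim W\ge d^{4r}$, then $\dim UW\ge\gamma(r)\dim U$.
\end{coro}

\bigskip

\section{Almost proportional linear maps}

Let $W$ be a finite-dimensional vector space, and let $a:W\to V$ and
$b:W\to K$ be $\C$-linear maps. We denote by $Z(a,b)\subset K$ the span of all
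determinants
\[
  a(w)b(w')-a(w')b(w),\qquad w,w'\in W .
\]
If $b=\rho a$ for a rational function $\rho$, then $Z(a,b)=0$. We need an
approximate converse. All ranks below are ranks of $\C$-linear maps.

\begin{theo}
\label{almost}
Let $q=\rk a$. If $q\ge8d^{4r}$ and $\dim Z(a,b)<\gamma(r)q/4$, then there
exists $\rho\in K$ such that $\rk(b-\rho a)<d^{4r}$.
\end{theo}

\begin{proof}
Choose a complement $W_1$ to the kernel of $a$, and put $\rho_w:=b(w)/a(w)$ for
nonzero $w\in W_1$. The set $\Gamma\subset M\cup\{\infty\}$ of all values
$\nu(\rho_w-\rho_{w'})$ is finite, because $\nu$ takes finitely many values on
$Z(a,b)$ and on $V$. For $s\in\Gamma$ we put
\[
  c(w,s):=\bigl|\{\nu(a(w'))\;:\;0\ne w'\in W_1,\
  \nu(\rho_{w'}-\rho_w)\ge s\}\bigr| .
\]
This number equals $q$ for the smallest $s$. Let $s$ be the largest element of
$\Gamma$ such that $c(w_0,s)\ge q/2$ for some $w_0$, and put $\rho:=\rho_{w_0}$.

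Suppose that $s\neq\infty$. Put $b_1:=t^{-s}(b-\rho a)$ and filter $W_1$ by the
function
\[
  \bar\nu(w):=\min\{\nu(a(w)),\nu(b_1(w))\}.
\]
The residues of $t^{-\bar\nu(w)}a(w)$ and $t^{-\bar\nu(w)}b_1(w)$ form a
nonzero vector $\lambda(w)\in\C^2$. In this way each graded piece of $W_1$ is
embedded in $\C^2$. Choose a basis of $W_1$ which lifts bases of the graded
pieces, taking one vector with $\lambda=(0,1)$ in each $2$-dimensional piece.
Divide the $q$ basis vectors into classes according to the point
$[\lambda(w)]\in\P^1$.

We claim that no class has more than $q/2$ elements. The basis vectors outside
the class $(0:1)$ have pairwise distinct values $\bar\nu(w)=\nu(a(w))$, and
these are exactly the values counted by $c(w_0,s)$. So the class $(0:1)$ has
$q-c(w_0,s)\le q/2$ elements. Two vectors $w,w'$ in any other class satisfy
$\nu(\rho_w-\rho_{w'})>s$. By the maximality of $s$, such a class has fewer than
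$q/2$ elements.

Consequently the classes can be distributed into two groups, each containing at
least $q/4$ vectors. We may assume that the first group does not contain the
class $(0:1)$. Let $A$ and $B$ be the sets of values of $\bar\nu$ on the two
groups. Then $A\subset\Delta\cap M$, $|A|\ge q/4$, and $|B|\ge q/8\ge d^{4r}$.
If $w$ and $w'$ lie in different groups, then $\lambda(w)$ and $\lambda(w')$ are
linearly independent. Hence
\[
  \nu\bigl(a(w)b(w')-a(w')b(w)\bigr)=s+\bar\nu(w)+\bar\nu(w').
\]
By Theorem~\ref{sumset}, $\dim Z(a,b)\ge|A+B|\ge\gamma(r)q/4$, a contradiction.

Thus $s=\infty$, i.e., the kernel $W_0$ of $b-\rho a$ in $W_1$ has dimension at
least $q/2$. The space $Z(a,b)$ contains the product of $a(W_0)$ and
$(b-\rho a)(W)$. By Corollary~\ref{product}, the second factor has dimension
less than $d^{4r}$.
\end{proof}

Taking $r=\lceil d^{0.55}\rceil$ and $r=\lceil d^{0.81}\rceil$, for which
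$\gamma(r)\ge E(0.07)$ and $\gamma(r)\ge E(0.59)$ respectively, and using
$N>E(0.98)$, we obtain:

\begin{coro}
\label{two}
Suppose that $\rk a\ge N/E(0.04)$.

$(i)$ If $\dim Z(a,b)\le E(0.04)N$, then $\rk(b-\rho a)\le E(0.56)$ for some
$\rho\in K$.

$(ii)$ If $\dim Z(a,b)\le E(0.58)N$, then $\rk(b-\rho a)\le E(0.82)$ for some
$\rho\in K$.
\end{coro}

Our first application says that a nonzero element of $R_1$ can not annihilate
almost all of $R_1$.

\begin{prop}
\label{ann}
Let $f$ be quasi-smooth, $y\in V$, and let $U\subset V$ have codimension at most
$E(0.86)$. If $yU\subset J_2$, then $y\in J_1$.
\end{prop}

\begin{proof}
Choose a linear map $U\to H^0(\A(L))$, $u\mapsto\xi_u$, such that
$\xi_u(f)=yu$. Then $u\xi_{u'}-u'\xi_u\in{\rm Syz}_f$ for all $u,u'\in U$. Over
the torus the bundle $\A$ is trivial, so $\xi_u$ has $d+1$ components in $K$. By
Corollary~\ref{sizes}, we can apply Corollary~\ref{two}$(i)$ to the inclusion
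$U\to V$ and each of these components. We obtain a rational section $\eta$ of
$\A$ such that $\xi_u=u\eta$ for all $u$ in a subspace $U_0\subset V$ of
codimension at most $E(0.86)+(d+1)E(0.56)$. By
Proposition~\ref{smallcodim}$(i)$, the sections in $U_0$ have no common divisor.
So $\eta$ has no poles, and $y=\eta(f)\in J_1$.
\end{proof}

\bigskip

\section{Lifting isomorphisms of Jacobian rings}
\label{Sect_lift}

In this section we prove Theorem~\ref{lift}. Choose any linear map
$\Phi:V'\to V$ which induces $\varphi$. By Corollary~\ref{sizes}, its kernel and
cokernel have dimension at most $E(0.03)$, and $|N-N'|\le E(0.03)$. The
assumption on $\varphi$ implies that
\begin{equation}
\label{hyp}
  \sum_iu_iv_i=0\ \mbox{ in }S_2'\quad\Longrightarrow\quad
  \sum_i\Phi(u_i)\Phi(v_i)\in J_2 .
\end{equation}
Below, exponents, degrees and moves refer to $\Delta'$, and $k=k(\Delta')$. The
field $K$ remains the function field of $\P$. We write $\Phi(x)$ for
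$\Phi(z^x)$. We will first attach a rational function to every move, then
assemble these functions into a map $\iota$ which respects all quadrics exactly,
and finally compare $\iota$ with $\Phi$.
\medskip

Call a class $D\in{\rm Cl}(\P')$ {\it short} if it is the degree of an exponent
of norm at most $2k$ and $h(L'-D)\ne0$. Let $W_D$ be the space of polynomials of
degree $L'-D$. For an exponent $\mu$ of short degree $D$ consider the map
\[
  a_\mu:W_D\longrightarrow V,\qquad w\mapsto\Phi(z^\mu w).
\]
By Corollary~\ref{sizes}, its rank is at least $N/E(0.04)$. If $\mu'$ is another
exponent of degree $D$, then $Z(a_\mu,a_{\mu'})\subset J_2$ by (\ref{hyp}). So
Corollary~\ref{two}$(i)$ gives a function $\rho(\mu,\mu')\in K$ with
\begin{equation}
\label{ratio}
  \rk\bigl(a_{\mu'}-\rho(\mu,\mu')a_\mu\bigr)\le E(0.56).
\end{equation}
A nonzero multiple of $a_\mu$ has rank greater than $3E(0.56)$. It follows that
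$\rho(\mu,\mu')$ is unique and nonzero, and that
\begin{equation}
\label{cocycle}
  \rho(\mu,\mu')\rho(\mu',\mu'')=\rho(\mu,\mu'').
\end{equation}

If a move $g$ is the difference of two exponents of degree $L'$, then the degree
of $g^-$ is short, and we put $\rho_g:=\rho(g^-,g^+)$. We have
$\rho_{-g}=\rho_g^{-1}$. By (\ref{ratio}), the linear map
\begin{equation}
\label{error}
  \varepsilon_g(x):=\Phi(x+g)-\rho_g\Phi(x),
\end{equation}
defined on the span of the monomials $z^x\in V'$ with $x+g\ge0$, has rank at
most $E(0.56)$. Restricting it to the multiples of $z^\mu$ and using uniqueness,
we see that
\begin{equation}
\label{restrict}
  \rho(\mu,\mu+g)=\rho_g
\end{equation}
whenever $\mu$ and $\mu+g$ are exponents of a short degree.

\begin{prop}
\label{integrate}
There is a linear map $\iota:V'\to K$, nonzero on every monomial, such that
\begin{equation}
\label{iota}
  \iota(x+g)=\rho_g\,\iota(x)
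\end{equation}
whenever $g$ is a move and $x$, $x+g$ are exponents of degree $L'$.
\end{prop}

\begin{proof}
We define $\iota(x)$ by induction with respect to the total order on the
exponents of degree $L'$. Give the smallest exponent $x_{\min}$ the value $1$.
Let $x>x_{\min}$, and suppose that (\ref{iota}) holds for all pairs of exponents
smaller than $x$. A conformal sum for $x_{\min}-x$ contains a move $g<0$, and
$x+g$ is nonnegative. Put $\iota(x):=\iota(x+g)/\rho_g$.

We must check that any other move $g'<0$ with $x+g'$ nonnegative gives the same
value. Let $\mu$ be the coordinatewise maximum of $g^-$ and $g'^-$. Then
$z^\mu$ divides $z^x$ and $\|\mu\|\le2k$, so the degree of $\mu$ is short. Write
$g'-g$ as a conformal sum, and list first the summands which are negative in the
total order. This gives a path of moves from $\mu+g$ to $\mu+g'$ through
exponents smaller than $\mu$. Adding $x-\mu$, we get a path from $x+g$ to $x+g'$
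through exponents smaller than $x$. By the inductive hypothesis,
(\ref{restrict}) and (\ref{cocycle}),
\[
  \frac{\iota(x+g')}{\iota(x+g)}=\rho(\mu+g,\mu+g')=\frac{\rho_{g'}}{\rho_g}.
  \qedhere
\]
\end{proof}

\begin{prop}
\label{quadrics}
$(i)$ If $\sum u_iv_i=0$ in $S_2'$, then $\sum\iota(u_i)\iota(v_i)=0$ in $K$.

$(ii)$ $\dim Z(\Phi,\iota)\le E(0.58)N$.

$(iii)$ $\rk\iota>E(0.82)$.
\end{prop}

\begin{proof}
Let $x+y=\tilde x+\tilde y$ be a relation between exponents of degree $L'$. A
conformal sum for $\tilde x-x=y-\tilde y$ joins the pair $(x,y)$ to
$(\tilde x,\tilde y)$ by steps of the form $(x,y)\mapsto(x+g,y-g)$, and all
vectors which occur are nonnegative. By (\ref{iota}), such a step does not
change $\iota(x)\iota(y)$. This proves $(i)$, since all quadratic relations are
linear combinations of binomial ones.

Under the same step the product $\Phi(x)\iota(y)$ changes by
$\varepsilon_g(x)\iota(y-g)$. Taking $(\tilde x,\tilde y)=(y,x)$, we obtain
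\[
  Z(\Phi,\iota)\subset\sum_g({\rm Im}\,\varepsilon_g)\,\iota(V').
\]
The right hand side has dimension at most $d^{2k}E(0.56)N'\le E(0.58)N$. This
proves $(ii)$.

For $(iii)$, take the moves $g_1,\ldots,g_q$ of Proposition~\ref{count}$(iii)$
and put $j:=\lceil d^{0.9}\rceil$. Let $W\subset V'$ be spanned by the
$2^{q-j}$ monomials whose exponents are obtained from $\one$ by adding a subset
of $g_{j+1},\ldots,g_q$. For $I\subset\{1,\ldots,j\}$, let $\tau_I:W\to V'$ be
the shift of exponents by $\sum_{i\in I}g_i$, and put
$\rho_I:=\prod_{i\in I}\rho_{g_i}$. By (\ref{error}), the map
$\Phi\tau_I-\rho_I\Phi$ has rank at most $jE(0.56)$ on $W$. The common kernel
$W_0$ of these maps therefore satisfies
\[
  \dim W_0\ge2^{q-j}-2^jjE(0.56)>\dim{\rm Ker}\,\Phi .
\]
If there were a nontrivial relation $\sum c_I\rho_I=0$ with $c_I\in\C$, then
$\Phi$ would vanish on $(\sum c_I\tau_I)(W_0)$. This is impossible, because
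$\sum c_I\tau_I$ is the multiplication by a nonzero Laurent polynomial and is
injective. So the $2^j>E(0.82)$ elements $\rho_I\,\iota(\one)$ of $\iota(V')$
are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
By Proposition~\ref{quadrics}$(ii)$ and Corollary~\ref{two}$(ii)$, there is
$\sigma\in K$ such that $\rk(\iota-\sigma\Phi)\le E(0.82)$. By
Proposition~\ref{quadrics}$(iii)$, $\sigma\ne0$. Replace $\iota$ by
$\iota/\sigma$. Then Proposition~\ref{quadrics}$(i)$ remains valid, and
$\iota=\Phi$ on a subspace $U\subset V'$ of codimension at most $E(0.82)$.

Let $v\in V'$ be arbitrary, and let $U_v\subset U$ be the subspace of
Proposition~\ref{smallcodim}$(ii)$. Its image $\Phi(U_v)$ has codimension at
most $E(0.86)$ in $V$. For $u\in U_v$ write $vu=\sum u_iv_i$ with
$u_i,v_i\in U$. By Proposition~\ref{quadrics}$(i)$,
\begin{equation}
\label{exact}
  \iota(v)\Phi(u)=\sum_i\Phi(u_i)\Phi(v_i)\in S_2 .
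\end{equation}
The sections $\Phi(u)$ have no common divisor by
Proposition~\ref{smallcodim}$(i)$. Hence $\iota(v)$, considered as a rational
section of $\O(L)$, has no poles, i.e., $\iota(v)\in V$. Comparing (\ref{exact})
with (\ref{hyp}), we get
\[
  \bigl(\Phi(v)-\iota(v)\bigr)\,\Phi(U_v)\subset J_2 .
\]
By Proposition~\ref{ann}, $\Phi(v)-\iota(v)\in J_1$. Thus $\iota:V'\to V$
induces $\varphi$ and maps $I_2'$ into $I_2$.

In the same way $\varphi^{-1}$ is induced by a map $\iota':V\to V'$ which maps
$I_2$ into $I_2'$. The composition $\psi=\iota'\iota$ preserves $I_2'$, and
$\psi-{\rm id}$ takes values in $J_1'$. So $\psi$ is the identity on a subspace
$\widetilde U\subset V'$ of codimension at most $E(0.03)$. For $v\in V'$ choose
a nonzero $u\in\widetilde U_v$ and write $vu=\sum u_iv_i$ with
$u_i,v_i\in\widetilde U$. Applying $\psi$ to this relation, we obtain
$\psi(v)u=vu$, so that $\psi(v)=v$. By symmetry $\iota\iota'={\rm id}$ as well.
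Therefore $\iota$ is an isomorphism with the required properties.
\end{proof}

\bigskip

\section{Weighted projective spaces, bundles and products}

\begin{exam}
\label{ex_weighted}
For $\P^d$ the moves correspond to the ratios $z_i/z_j$, so $k=2$. More
generally, consider the weighted projective space $\P(1,\ldots,1,w,\ldots,w)$ in
which the number of unit weights is positive and divisible by $w\ge2$. A move
either exchanges two variables of the same weight, or exchanges a variable of
weight $w$ with a product of $w$ variables of weight $1$. So $k\le w+1$. The
sheaf $\O(w)$ embeds this space as a cone over a Veronese variety, and the
anticanonical sheaf is a power of $\O(w)$. Hence the polytope is quadratic, and
Theorem~\ref{Torelli} applies as soon as $d\ge\max\{d_0,(w+1)^{100}\}$.
\end{exam}

\begin{exam}
\label{ex_tower}
Let $\P$ be a toric Fano manifold of Picard number $p$. Suppose that the classes
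$[D_i]\in{\rm Pic}(\P)\cong\Z^p$ have coordinates of absolute value at most $a$.
Then
\[
  k\le(2pa+1)^p
\]
by the bound for Graver bases in \cite{EHK}. This number does not depend on the
dimension. So for fixed $p$ and $a$, Theorem~\ref{lift} applies to all but
finitely many such manifolds. If $\P$ is a tower of projectivized sums of line
bundles, then in suitable lattice coordinates $\Delta$ is given by inequalities
$0\le y_j\le l_j(y_1,\ldots,y_{j-1})$ with integral affine functions $l_j$. It
is a Nakajima polytope, and its ring is generated in degree one with quadratic
relations \cite{DHZ}. Thus Theorem~\ref{Torelli} and both of its corollaries
hold for all but finitely many Fano towers with given $p$ and $a$. The simplest
examples are blowups of $\P^d$ along linear subspaces.
\end{exam}

\begin{exam}
A move for $\Delta_1\times\cdots\times\Delta_r$ is a move for one of the
factors, so
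\[
  k(\Delta_1\times\cdots\times\Delta_r)=\max_ik(\Delta_i).
\]
The Segre embedding shows that a product of quadratic polytopes is quadratic.
Hence Theorem~\ref{Torelli} applies to every product of quadratic simple
reflexive polytopes of complexity at most $k$ whose total dimension is at least
$\max\{d_0,k^{100}\}$. The factors may be the varieties of
Examples~\ref{ex_weighted} and \ref{ex_tower} or toric del Pezzo surfaces, in
any number. In particular, for {\it every} quadratic simple reflexive polytope
$\Delta$, the variational and generic Torelli theorems hold for Calabi-Yau
hypersurfaces in $(\P_\Delta)^r$ and in $\P_\Delta\times\P^r$ when $r$ is large.
\end{exam}

\begin{thebibliography}{DHZ}

\bibitem[BCZ]{BCZ} C.~Bachoc, A.~Couvreur, G.~Z\'emor, {\it Towards a function
field version of Freiman's theorem}, Algebraic Combin. {\bf 1} (2018),
501--521.

\bibitem[Ba1]{Ba1} V.~V.~Batyrev, {\it Variations of the mixed Hodge structure
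of affine hypersurfaces in algebraic tori}, Duke Math. J. {\bf 69} (1993),
349--409.

\bibitem[Ba2]{Ba2} V.~V.~Batyrev, {\it Dual polyhedra and mirror symmetry for
Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3}
(1994), 493--535.

\bibitem[BC]{BC} V.~V.~Batyrev, D.~A.~Cox, {\it On the Hodge structure of
projective hypersurfaces in toric varieties}, Duke Math. J. {\bf 75} (1994),
293--338.

\bibitem[BM]{BM} V.~V.~Batyrev, E.~N.~Materov, {\it Toric residues and mirror
symmetry}, Mosc. Math. J. {\bf 2} (2002), 435--475.

\bibitem[BL]{BL} B.~Bollob\'as, I.~Leader, {\it Sums in the grid}, Discrete
Math. {\bf 162} (1996), 31--48.

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne, A.~Kaplan, {\it On the locus of Hodge
classes}, J. Amer. Math. Soc. {\bf 8} (1995), 483--506.

\bibitem[Cox]{Cox} D.~A.~Cox, {\it The homogeneous coordinate ring of a toric
variety}, J. Algebraic Geom. {\bf 4} (1995), 17--50.

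\bibitem[CG]{CG} D.~A.~Cox, M.~L.~Green, {\it Polynomial structures and generic
Torelli for projective hypersurfaces}, Compositio Math. {\bf 73} (1990),
121--124.

\bibitem[DHZ]{DHZ} D.~I.~Dais, C.~Haase, G.~M.~Ziegler, {\it All toric local
complete intersection singularities admit projective crepant resolutions},
Tohoku Math. J. {\bf 53} (2001), 95--107.

\bibitem[Da]{Da} V.~I.~Danilov, {\it The geometry of toric varieties}, Russian
Math. Surveys {\bf 33} (1978), no.~2, 97--154.

\bibitem[Do]{Do} R.~Donagi, {\it Generic Torelli for projective hypersurfaces},
Compositio Math. {\bf 50} (1983), 325--353.

\bibitem[EHK]{EHK} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M.~Klein, {\it Faster
algorithms for integer programs with block structure}, ICALP 2018, LIPIcs
{\bf 107}, Art.~49.

\bibitem[Gi]{Gi} J.~Giesler, {\it Jacobian rings and the infinitesimal Torelli
theorem}, arXiv:2601.17765.

\bibitem[GT]{GT} B.~Green, T.~Tao, {\it Compressions, convex geometry and the
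Freiman-Bilu theorem}, Quart. J. Math. {\bf 57} (2006), 495--504.

\bibitem[Gr]{Gr} M.~L.~Green, {\it The period map for hypersurface sections of
high degree of an arbitrary variety}, Compositio Math. {\bf 55} (1985),
135--156.

\bibitem[KK]{KK} K.~Kaveh, A.~G.~Khovanskii, {\it Newton-Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory}, Ann.
of Math. {\bf 176} (2012), 925--978.

\bibitem[Ma]{Ma} A.~R.~Mavlyutov, {\it Semiample hypersurfaces in toric
varieties}, Duke Math. J. {\bf 101} (2000), 85--116.

\bibitem[St]{St} B.~Sturmfels, {\it Gr\"obner Bases and Convex Polytopes}, Univ.
Lecture Ser. {\bf 8}, Amer. Math. Soc., 1996.

\bibitem[Vo1]{Vo1} C.~Voisin, {\it A generic Torelli theorem for the quintic
threefold}, in: New Trends in Algebraic Geometry, London Math. Soc. Lecture Note
Ser. {\bf 264} (1999), 425--463.

\bibitem[Vo2]{Vo2} C.~Voisin, {\it Schiffer variations and the generic Torelli
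theorem for hypersurfaces}, Compositio Math. {\bf 158} (2022), 89--122;
arXiv:2004.09310.

\end{thebibliography}

\end{document}
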